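\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\tet}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{\mathcal P}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title{Symmetry breaking for eigenmeasures of contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Every contact process on a countable group has a homogeneous eigenmeasure whose eigenvalue is the exponential growth rate $r$ of the expected number of infected sites. For irreducible processes, this measure is known to be unique up to a constant if $r<0$, and also if $r=0$ and the upper invariant law is nontrivial. We show that uniqueness fails in general. For each $n$, there is a nearest-neighbor contact process on a Cayley graph that has $r>0$ and at least $n$ linearly independent homogeneous eigenmeasures with eigenvalue $r$. There are also symmetric finite-range examples on nonamenable groups.

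For processes without recoveries, we show in addition that $r$ can have a corner as a function of the infection rates, at a point where $r>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with contact processes on countable groups whose expected number of infected sites grows exponentially. An \emph{eigenmeasure} of a contact process is a possibly infinite measure on nonempty configurations that the time evolution multiplies by a factor $e^{\la t}$. Eigenmeasures were introduced by Swart \cite{Swa09} to describe the process as seen from a typical infected site. He proved that there is always a spatially homogeneous eigenmeasure whose eigenvalue $\la$ is the exponential growth rate $r$. By duality, it corresponds to an eigenfunction of the dual process on finite sets. Such eigenfunctions have been used to prove sharpness of the phase transition, first for contact processes \cite{Swa18} and recently for a general class of additive particle systems \cite{CS26}.

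For irreducible infection rates, the homogeneous eigenmeasure with eigenvalue $r$ is known to be unique, up to a constant, in two cases. The first is that $r=0$ and the upper invariant law is nontrivial. This is the main step in the proof in \cite{Swa09} that critical contact processes on nonamenable groups die out. The second is that $r<0$. It was treated by Sturm and Swart \cite{SS14}, who also showed that in this regime $r$ is continuously differentiable in the recovery rate. These papers left open whether uniqueness holds in general. We give a negative answer. More precisely, we prove the following.

\begin{itemize}
\item[I] An irreducible, symmetric, finite-range contact process can have any prescribed finite number of linearly independent homogeneous eigenmeasures with eigenvalue $r>0$. This occurs on both amenable and nonamenable groups.
\item[II] On the same groups, when the recovery rate is zero, $r$ is not differentiable as a function of the infection rates.
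\end{itemize}

The examples are built from the lamplighter group, in which each element has an integer height. The infection reaches exponentially many sites by moving steadily up or steadily down. A path that turns around mostly meets sites that are infected already, so a typical infected site is reached by a path that keeps to one direction. Each direction gives rise to its own eigenmeasure. A related splitting into two parts was found by Woess \cite{Woe05} for positive harmonic functions of lamplighter random walks. In our setting the splitting is caused by the interaction, that is, by the rule that a site carries at most one infection.

Section~\ref{S:main} contains the definitions, the results, and some questions that we leave open. Points~I and II are Theorems~\ref{T:nonun} and \ref{T:corner}. Section~\ref{S:ex} spells out two special cases, and Section~\ref{S:proofs} contains the proofs.

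\section{Main results}\label{S:main}

\subsection{Contact processes on groups}

Let $\La$ be a countable group. We write group operations multiplicatively and denote unit elements by $0$. Let $\de\geq0$, and let $a:\La\times\La\to[0,\infty)$ satisfy
\[
a(i,j)=a(ki,kj)\quad(i,j,k\in\La)\qquad\mbox{and}\qquad\sum_j a(0,j)<\infty.
\]
We call $a$ \emph{symmetric} if $a(i,j)=a(j,i)$, and \emph{irreducible} if $\{j:a(0,j)>0\}$ generates $\La$ as a semigroup.

The $(\La,a,\de)$-contact process is defined by its graphical representation \cite{Har78}. At the times of independent Poisson processes, draw arrows from $i$ to $j$ with rate $a(i,j)$ and recovery symbols at each site with rate $\de$. An \emph{open path} moves forward in time, may follow arrows, and avoids recovery symbols. We let $X^A_t$ denote the set of sites $j$ such that some open path leads from $A\times\{0\}$ to $(j,t)$, and write $X^i_t:=X^{\{i\}}_t$. The process is additive, i.e., $X^A_t=\bigcup_{i\in A}X^i_t$. If $a$ is symmetric, then reversing time and all arrows gives the self-duality
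\begin{equation}\label{dual}
\P[X^A_t\cap B\neq\emptyset]=\P[A\cap X^B_t\neq\emptyset]\qquad(A,B\subset\La).
\end{equation}
By additivity, $\E|X^0_t|$ is submultiplicative in $t$. Hence the \emph{exponential growth rate}
\begin{equation}\label{rdef}
r:=\lim_{t\to\infty}t^{-1}\log\E|X^0_t|
\end{equation}
exists, and $\E|X^0_t|\geq e^{rt}$ for all $t\geq0$.

\subsection{Eigenmeasures}

Let $\Pc_+$ be the space of nonempty subsets of $\La$ with the product topology. It is locally compact, and the sets $\{A:i\in A\}$ are compact and open. A measure $\mu$ on $\Pc_+$ is \emph{locally finite} if it is finite on each of these sets, and \emph{homogeneous} if it is invariant under the maps $A\mapsto iA$ $(i\in\La)$. Following \cite{Swa09}, a nonzero locally finite measure $\mu$ is an \emph{eigenmeasure} with \emph{eigenvalue} $\la$ if
\begin{equation}\label{eig}
\int\mu(\di A)\,\P[X^A_t\in\,\cdot\,]\big|_{\Pc_+}=e^{\la t}\mu\qquad(t\geq0).
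\end{equation}
For finite $B\subset\La$, we set
\[
h_\mu(B):=\mu\{A:A\cap B\neq\emptyset\}.
\]
This function is monotone and subadditive in $B$. The next lemma is known; compare \cite{Swa09,SS14}.

\begin{lemma}[Eigenmeasures and eigenfunctions]\label{L:dual}
Let $a$ be symmetric. A nonzero locally finite measure $\mu$ is determined by $h_\mu$. It is a homogeneous eigenmeasure with eigenvalue $\la$ if and only if
\[
h_\mu(iB)=h_\mu(B)\qquad\mbox{and}\qquad\E\big[h_\mu(X^B_t)\big]=e^{\la t}h_\mu(B)
\]
for all $i\in\La$, finite $B\subset\La$, and $t\geq0$.
\end{lemma}

\subsection{Lamplighter groups}\label{S:lamp}

The \emph{lamplighter group} $L$ consists of all pairs $(f,k)$, where $f:\Z\to\Z/2\Z$ has finite support and $k\in\Z$, with product
\[
(f,k)(f',k'):=\big(f+f'(\,\cdot\,-k),\,k+k'\big).
\]
We call $k$ the \emph{height} and view $f(n)$ as the state of a lamp on the edge between $n$ and $n+1$. The set
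\[
U:=\big\{(0,1),\ (1_{\{0\}},1),\ (0,-1),\ (1_{\{-1\}},-1)\big\}
\]
is symmetric and generates $L$. Right multiplication by a uniformly chosen element of $U$ changes the height by $\pm1$ and randomizes the lamp on the edge that is crossed. The \emph{reflection} $(f,k)\mapsto(f(-1-\,\cdot\,),-k)$ is an automorphism of $L$ that preserves $U$.

Fix integers $d,M\geq1$ and a group $\Ga$ with a finite symmetric generating set $S\not\ni0$. The group $\Ga$ may be trivial. From now on,
\begin{equation}\label{La}
\La:=(\Z/M\Z)\times L^d\times\Ga.
\end{equation}
For $\eta\geq0$, we define infection rates by $a(i,j):=a(0,i^{-1}j)$ and the following rules.
\begin{itemize}
\item[(i)] $a(0,j):=1/(4M)$ if one of the $d$ lamplighter coordinates of $j$ lies in $U$, while the other lamplighter coordinates and the $\Ga$-coordinate are $0$. The coordinate in $\Z/M\Z$ is arbitrary.
\item[(ii)] $a(0,j):=\eta$ if the $\Ga$-coordinate of $j$ lies in $S$ and all other coordinates are $0$.
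\item[(iii)] $a(0,j):=0$ otherwise.
\end{itemize}
These rates are symmetric and of finite range. They are irreducible if $\eta>0$ or $\Ga$ is trivial.

Let $0\leq\de<d$. The function
\begin{equation}\label{gdef}
g(\tet):=d\cosh\tet-\de-d(\tet+\log2)\sinh\tet
\end{equation}
is positive at $0$ and decreases strictly to $-\infty$ on $[0,\infty)$. Let $\tet_*>0$ be its zero, and set
\[
\ga:=\frac{\log2}{\tet_*+\log2}\in(0,1),\qquad r_*:=d\,(\log2)\sinh\tet_*>0.
\]
We will use repeatedly that
\begin{equation}\label{ident}
2^{1-\ga}=e^{\ga\tet_*}\qquad\mbox{and}\qquad r_*=\ga(d\cosh\tet_*-\de).
\end{equation}

\begin{proposition}[Growth rate for large $M$]\label{P:rate}
Let $0\leq\de<d$ and $\eta=0$. Then $r\leq r_*$ for all $M$, and $r\to r_*$ as $M\to\infty$.
\end{proposition}

\subsection{Non-uniqueness of eigenmeasures}

Our main result is the following theorem.

\begin{theorem}[Non-uniqueness]\label{T:nonun}
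Fix $d\geq1$, $0\leq\de<d$, and $(\Ga,S)$. There exist $\eta_0>0$ and $M_0$ such that for all $0\leq\eta\leq\eta_0$ and $M\geq M_0$, the $(\La,a,\de)$-contact process of Subsection~\ref{S:lamp} has $r>0$ and has at least $d+1$ linearly independent homogeneous eigenmeasures with eigenvalue $r$.
\end{theorem}

For each of the $d$ lamplighter factors, the proof constructs an eigenmeasure that is not invariant under the reflection of that factor, although the dynamics are.

\subsection{A corner of the growth rate}

Let $H(j)$ be the height of the first lamplighter coordinate of $j\in\La$. For $-1<s<1$, consider the biased rates
\begin{equation}\label{bias}
a_s(i,j):=\frac{a(i,j)}{1+s\big(H(j)-H(i)\big)}\quad\mbox{if }a(i,j)>0,
\end{equation}
and $a_s(i,j):=0$ otherwise. Let $r(s)$ be the growth rate of the $(\La,a_s,0)$-contact process.

\begin{theorem}[Corner of the growth rate]\label{T:corner}
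Fix $d\geq1$ and $(\Ga,S)$. There exist $\eta_0>0$ and $M_0$ such that for all $0\leq\eta\leq\eta_0$ and $M\geq M_0$, one has $r(0)>0$ and there is a $c>0$ with
\[
r(s)\geq r(0)+c|s|\qquad(-1<s<1).
\]
In particular, $s\mapsto r(s)$ is not differentiable at $0$.
\end{theorem}

\subsection{Some open problems}

Our proofs need $M$ to be large. We do not know whether uniqueness fails on the lamplighter group itself, which is the case $d=M=1$ with $\Ga$ trivial. We have also not determined all homogeneous eigenmeasures in Theorem~\ref{T:nonun}.

The proof of Theorem~\ref{T:corner} uses a convexity property of first-passage percolation, for which we have no substitute when $\de>0$. In particular, we do not decide whether $r$ can have a corner as a function of $\de$.

\section{Examples}\label{S:ex}

\subsection{Nearest-neighbor processes}

If $\Ga$ is trivial, then all nonzero infection rates are equal. The process is then the usual nearest-neighbor contact process on a Cayley graph of degree $4dM$ of a solvable group. Its total infection rate is $d$, so $r\leq d-\de$. Thus Theorem~\ref{T:nonun} applies, for $M$ large enough, to every recovery rate for which $r$ can be positive at all.

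\subsection{Nonamenable groups}

If $\Ga$ is the free group on two generators, then $\La$ is nonamenable. Taking $0<\eta\leq\eta_0$ gives irreducible processes on a nonamenable group to which Theorems~\ref{T:nonun} and \ref{T:corner} apply.

\section{Proofs}\label{S:proofs}

\subsection{Overview}

Lemma~\ref{L:dual} is proved in Subsection~\ref{S:pdual}. Subsection~\ref{S:frac} bounds infection probabilities by fractional powers of first moments, a device familiar from directed polymers \cite{ED92}. Proposition~\ref{P:rate} is proved in Subsection~\ref{S:prate}; its lower bound uses a comparison with branching random walk in the spirit of \cite{BDS89}. Theorem~\ref{T:nonun} is proved in Subsection~\ref{S:pnon}, where the construction of eigenmeasures from \cite{Swa09} is carried out with a half-space in place of the whole group. Theorem~\ref{T:corner} is proved in Subsection~\ref{S:pcor}, using the concavity of passage times that goes back to \cite{HW65}.

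Below, $C$ denotes finite constants that may change from line to line. They may depend on $M$ and on the other fixed parameters, but not on times, heights, or the Laplace variable $\la$.

\subsection{Eigenmeasures and eigenfunctions}\label{S:pdual}

\begin{proof}[Proof of Lemma~\ref{L:dual}]
For finite sets $D\subset B$, we have
\[
\mu\{A:\emptyset\neq A\cap B\subset D\}=h_\mu(B)-h_\mu(B\setminus D).
\]
By inclusion-exclusion, $h_\mu$ therefore determines $\mu\{A:A\cap B=D\}$ for all $\emptyset\neq D\subset B$. Finite unions of such sets form a ring that covers $\Pc_+$ and generates its Borel $\sigma$-field, so $h_\mu$ determines $\mu$. The criterion for homogeneity follows. If $\mu_t$ denotes the left-hand side of (\ref{eig}), then (\ref{dual}) and Fubini's theorem give $h_{\mu_t}(B)=\E[h_\mu(X^B_t)]$, which proves the rest.
\end{proof}

\subsection{Fractional moments}\label{S:frac}

Write sites as $j=(m,x,y)$, where $m\in\Z/M\Z$, $x\in L$ is the first lamplighter coordinate, and $y\in L^{d-1}\times\Ga$. The $M$ sites with given $(x,y)$ form the \emph{cell} $(x,y)$.

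Let $b_L$ be the matrix on $L$ with $b_L(x,xu)=1/4$ for $u\in U$, and let $b_\Ga$ be the matrix on $\Ga$ with $b_\Ga(z,zu)=\eta$ for $u\in S$, all other entries being zero. Set
\[
w_t(x):=e^{tb_L}(0,x),\qquad
v_t(x_2,\ldots,x_d,z):=w_t(x_2)\cdots w_t(x_d)\,e^{tb_\Ga}(0,z).
\]
The expected number of open paths from $(i,0)$ to $(j,t)$ is $e^{-\de t}e^{ta}(i,j)$. Summing over a cell, we obtain
\begin{equation}\label{first}
\sum_m\P\big[(m,x,y)\in X^0_t\big]\leq e^{-\de t}w_t(x)v_t(y).
\end{equation}

Let $(Z_t)_{t\geq0}$ be a simple random walk on $\Z$ with total jump rate one and $Z_0=0$. Let $I_t$ be the set of $n$ such that it crosses the edge between $n$ and $n+1$ by time $t$. Since each crossing randomizes the corresponding lamp,
\begin{equation}\label{walk}
w_t(f,k)=e^t\,\E\big[2^{-|I_t|}1_{\{Z_t=k,\ \supp f\subset I_t\}}\big].
\end{equation}
The \emph{span} of $(f,k)$ is the smallest integer interval $[b,c]$ such that $0,k\in[b,c]$ and $\supp f\subset[b,c)$.

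\begin{lemma}[Cost of turning around]\label{L:turn}
If $(f,k)$ has span $[b,c]$ and $R:=c-b$, then for all $\tet>0$,
\begin{equation}\label{point}
w_t(f,k)\leq2\cdot2^{-R}\,e^{t\cosh\tet-\tet(2R-|k|)}.
\end{equation}
Moreover, for each $\tet>\tet_*/2$ there is a $C$ such that
\begin{equation}\label{layer}
\sum_f w_t(f,k)^\ga\leq Ce^{\ga t\cosh\tet}\,e^{\ga(\tet_*-\tet)|k|}\qquad(t\geq0,\ k\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
A path that contributes to (\ref{walk}) visits both $b$ and $c$, so $|I_t|\geq R$. Change the sign of the increments of $Z$ before its first visit to $b$, and again after the first subsequent visit to $c$. By the strong Markov property, this does not change the law of the walk. A path that visits $b$, then $c$, and ends at $k$ is turned into one that ends at $-b+R+(c-k)=2R-k$. In the same way, paths that visit $c$ and then $b$ can be turned into paths that end at $2R+k$. Hence
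\[
w_t(f,k)\leq e^t\,2^{-R}\big(\P[Z_t=2R-k]+\P[Z_t=2R+k]\big),
\]
and (\ref{point}) follows from $\E[e^{\tet Z_t}]=e^{t(\cosh\tet-1)}$.

For $n\geq0$, there are $n+1$ intervals of length $R=|k|+n$ that contain $0$ and $k$. Each is the span of $(f,k)$ for at most $2^R$ functions $f$. By (\ref{point}) and (\ref{ident}), the left-hand side of (\ref{layer}) is therefore at most
\[
2^\ga e^{\ga t\cosh\tet}\sum_{n\geq0}(n+1)\,e^{\ga\tet_*(|k|+n)-\ga\tet(|k|+2n)},
\]
and the sum converges since $2\tet>\tet_*$.
\end{proof}

\begin{lemma}[The remaining coordinates]\label{L:rest}
For each $\eps>0$ there exist $\eta_0>0$ and $C$, not depending on $M$, such that for $0\leq\eta\leq\eta_0$,
\[
V_t:=\sum_y\big(e^{-\de t}v_t(y)\big)^\ga\leq Ce^{(r_*-\ga\cosh\tet_*+\eps)t}\qquad(t\geq0).
\]
\end{lemma}

\begin{proof}
Summing (\ref{layer}) over $k$ shows that
\begin{equation}\label{total}
\sum_{x\in L}w_t(x)^\ga\leq Ce^{\ga t\cosh\tet}\qquad\mbox{for each fixed }\tet>\tet_*.
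\end{equation}
If $\Ga$ is nontrivial, define $\kappa>0$ by $e^{\ga\kappa}=2|S|$. At most $|S|^n$ elements $z\in\Ga$ have word length $n$, and each of them satisfies $e^{tb_\Ga}(0,z)\leq e^{-\kappa n}\exp(|S|e^\kappa\eta t)$. Thus
\[
\sum_z\big(e^{tb_\Ga}(0,z)\big)^\ga\leq2\exp(|S|e^\kappa\eta t).
\]
By (\ref{ident}), we have $\ga(d-1)\cosh\tet_*-\ga\de=r_*-\ga\cosh\tet_*$. It remains to choose $\tet$ close to $\tet_*$ and $\eta_0$ small.
\end{proof}

Every probability $p$ satisfies $p\leq p^\ga$. Applying this to each of the $M$ sites in a cell and using (\ref{first}), we find that
\begin{equation}\label{frac}
\sum_{j:\,H(j)=k}\P[j\in X^0_t]\leq MV_t\sum_f w_t(f,k)^\ga.
\end{equation}

\subsection{The growth rate}\label{S:prate}

\begin{proof}[Proof of Proposition~\ref{P:rate}]
By (\ref{frac}), (\ref{total}) and Lemma~\ref{L:rest}, we have $r\leq r_*+\ga(\cosh\tet-\cosh\tet_*)+\eps$ for all $\tet>\tet_*$ and $\eps>0$. Hence $r\leq r_*$.

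For the lower bound, we may ignore $\Ga$ since $\eta=0$. Fix $0<\tet<\tet_*$ and put $v:=\sinh\tet$. Since $g(\tet)>0$, all sufficiently small $\eps\in(0,v)$ satisfy
\begin{equation}\label{gain}
d\cosh\tet-\de-d(\tet+\log2)(v+2\eps)>0.
\end{equation}
Under $\P_\tet$, let $Z$ jump up with rate $e^\tet/2$ and down with rate $e^{-\tet}/2$. A change of measure in (\ref{walk}) gives, for $\ell\geq1$ and $\supp f\subset[0,\ell)$,
\[
w_T(f,\ell)=e^{T\cosh\tet-\tet\ell}\,\E_\tet\big[2^{-|I_T|}1_{\{Z_T=\ell\}}\big].
\]
By the law of large numbers, for large $T$, the event that $|Z_t-vt|\leq\eps T$ for all $t\leq T$ has $\P_\tet$-probability at least $1/2$. On this event, $|I_T|\leq(v+2\eps)T$ and $Z_T$ takes one of at most $2\eps T+1$ values. So there is an integer $\ell$ with $|\ell-vT|\leq\eps T$ such that
\[
w_T(f,\ell)\geq\frac{1}{4\eps T+2}\,e^{T(\cosh\tet-(\tet+\log2)(v+2\eps))}\qquad\big(\supp f\subset[0,\ell)\big).
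\]
Let $F\subset L^d$ be the set of the $2^{d\ell}$ elements all of whose coordinates have the form $(f,\ell)$ with $\supp f\subset[0,\ell)$. By (\ref{gain}), we can fix an arbitrarily large $T$ such that
\begin{equation}\label{two}
e^{-\de T}w_T(x_1)\cdots w_T(x_d)\geq2\qquad\big((x_1,\ldots,x_d)\in F\big).
\end{equation}

Consider the branching random walk on $L^d$ in which particles die with rate $\de$ and give birth with rate $1/4$ along each of the $4d$ generators. Started from one particle at $0$, its mean number of particles at $(x_1,\ldots,x_d)$ at time $T$ is the left-hand side of (\ref{two}). By the law of large numbers, we can fix $N$ such that for each $x\in F$, the process started with $N$ particles at $0$ has at least $N$ particles at $x$ at time $T$ with probability at least $3/4$.

For $M\geq N$, give the initial particles any distinct labels in $\Z/M\Z$, and give each newborn particle an independent uniform label. The labeled system can be coupled to the contact process so that they agree until a label is repeated. The number of births up to time $T$ is finite, with a law that does not depend on $M$. For large $M$, a repetition before time $T$ therefore has probability at most $1/4$. For such $M$, if a cell $x'$ contains at least $N$ infected sites, then for each $x\in F$, with probability at least $1/2$ the same is true for the cell $x'x$ a time $T$ later.

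Let $A$ consist of $N$ sites of the cell $0$. The $2^{nd\ell}$ ordered products of $n$ elements of $F$ are all different. By the Markov property, each of the corresponding cells intersects $X^A_{nT}$ with probability at least $2^{-n}$. Hence
\[
N\,\E|X^0_{nT}|\geq\E|X^A_{nT}|\geq2^{n(d\ell-1)},
\]
which shows that $\liminf_{M\to\infty}r\geq\big(d(v-\eps)-T^{-1}\big)\log2$. Now let $T\to\infty$, $\eps\downarrow0$ and $\tet\uparrow\tet_*$, in this order.
\end{proof}

\subsection{Non-uniqueness of eigenmeasures}\label{S:pnon}

In this subsection we prove Theorem~\ref{T:nonun}. Since $0<\ga<1$, we can fix $\tet$ with
\begin{equation}\label{tet}
\frac{\tet_*}{2-\ga}<\tet<\tet_*.
\end{equation}
In particular $\tet>\tet_*/2$. Next, fix $\eps>0$ such that
\[
\la_0:=r_*-\ga(\cosh\tet_*-\cosh\tet)+\eps<r_*,
\]
and take $\eta\leq\eta_0$ with $\eta_0$ as in Lemma~\ref{L:rest}. Then
\begin{equation}\label{la0}
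e^{\ga t\cosh\tet}\,V_t\leq Ce^{\la_0t}.
\end{equation}
The growth rate is nondecreasing in $\eta$. By Proposition~\ref{P:rate}, there is hence an $M_0$ such that for $M\geq M_0$,
\begin{equation}\label{rbig}
r>\max\{\la_0,0\}.
\end{equation}
We fix such $\eta$ and $M$.

The eigenmeasures will be told apart by the values of $h_\mu$ on the sets
\[
A_\ell:=\big\{(m,(f,0),0):m\in\Z/M\Z,\ \supp f\subset[0,\ell)\big\}\qquad(\ell\geq0).
\]
For finite $B\subset\La$, write
\[
G_\la(B,j):=\int_0^\infty e^{-\la t}\,\P[j\in X^B_t]\,\di t.
\]

\begin{lemma}[Sums over one height]\label{L:height}
{\rm(i)} For each finite $B$ and $k\in\Z$,
\[
\sup_{\la\geq r}\sum_{j:\,H(j)=k}G_\la(B,j)<\infty.
\]
{\rm(ii)} For all $\ell\geq0$ and $\la\geq r$,
\[
\sum_{j:\,H(j)=\ell}G_\la(A_\ell,j)\leq C2^\ell e^{-\ga\tet\ell}.
\]
\end{lemma}

\begin{proof}
(i) By (\ref{frac}), (\ref{layer}) and (\ref{la0}),
\[
\sum_{j:\,H(j)=k}\P[j\in X^0_t]\leq Ce^{\ga(\tet_*-\tet)|k|}e^{\la_0t}.
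\]
In view of (\ref{rbig}), this proves the claim for $B=\{0\}$. The general case follows by additivity and translation invariance.

(ii) A walk that ends at $\ell$ has $[0,\ell)\subset I_t$. By (\ref{walk}), we therefore have $w_t(f+f_0,\ell)=w_t(f,\ell)$ whenever $\supp f_0\subset[0,\ell)$. Since $(f_0,0)^{-1}(f,\ell)=(f+f_0,\ell)$, summing (\ref{first}) over the $M2^\ell$ starting points gives
\[
\P\big[(m,(f,\ell),y)\in X^{A_\ell}_t\big]\leq M2^\ell\,w_t(f,\ell)\,e^{-\de t}v_t(y).
\]
Using $p\leq p^\ga$, and then (\ref{layer}), (\ref{la0}) and (\ref{ident}), we obtain
\[
\sum_{j:\,H(j)=\ell}\P[j\in X^{A_\ell}_t]\leq C2^{\ga\ell}e^{\ga(\tet_*-\tet)\ell}e^{\la_0t}=C2^\ell e^{-\ga\tet\ell}e^{\la_0t}.
\]
The claim follows by integration.
\end{proof}

Let $\rho_p$ be the automorphism of $\La$ that reflects the $p$-th lamplighter coordinate. The maps $\rho_1,\ldots,\rho_d$ are commuting involutions that preserve $a$. The map $\rho_1$ changes the sign of $H$, while the others preserve $H$.

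\begin{proposition}[Eigenmeasure from a half-space]\label{P:half}
There exists a homogeneous eigenmeasure $\mu$ with eigenvalue $r$ that is invariant under $\rho_2,\ldots,\rho_d$ and satisfies $h_\mu(\{0\})=1$ and
\begin{equation}\label{small}
h_\mu(A_\ell)\leq C2^\ell e^{-\ga\tet\ell}\qquad(\ell\geq0).
\end{equation}
\end{proposition}

\begin{proof}
For $\la>r$, put $\chi_\la:=\sum_{j:\,H(j)\geq0}G_\la(\{0\},j)$, which is finite by (\ref{rdef}). By the symmetry under $\rho_1$,
\begin{equation}\label{chi}
2\chi_\la\geq\sum_{j\in\La}G_\la(\{0\},j)\geq\frac1{\la-r},
\end{equation}
so $\chi_\la\to\infty$ as $\la\downarrow r$. Define
\[
\mu_\la:=\chi_\la^{-1}\sum_{j:\,H(j)\geq0}\int_0^\infty e^{-\la t}\,\P[X^j_t\in\,\cdot\,]\big|_{\Pc_+}\,\di t.
\]
By the duality (\ref{dual}), the function $h_\la:=h_{\mu_\la}$ is given by
\[
h_\la(B)=\chi_\la^{-1}\sum_{j:\,H(j)\geq0}G_\la(B,j).
\]
Thus $h_\la(\{0\})=1$, and $h_\la(B)\leq2|B|$ by (\ref{chi}). The measures $\mu_\la$ are therefore uniformly bounded on compact sets, and along some sequence $\la\downarrow r$ they converge vaguely to a locally finite measure $\mu$. All limits below are taken along this sequence. The sets $\{A:A\cap B\neq\emptyset\}$ are compact and open, so $h_\la\to h:=h_\mu$ pointwise. In particular, $h(\{0\})=1$, and $h$ inherits the invariance of $h_\la$ under $\rho_2,\ldots,\rho_d$.

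For $i\in\La$, we have
\[
h_\la(iB)=\chi_\la^{-1}\sum_{j:\,H(j)\geq-H(i)}G_\la(B,j).
\]
This sum differs from the one defining $h_\la(B)$ in finitely many heights only. By Lemma~\ref{L:height}~(i) and (\ref{chi}), it follows that $h(iB)=h(B)$.

By the Markov property,
\[
\E\big[h_\la(X^B_t)\big]=e^{\la t}\Big(h_\la(B)-\chi_\la^{-1}\sum_{j:\,H(j)\geq0}\int_0^te^{-\la u}\,\P[j\in X^B_u]\,\di u\Big).
\]
The subtracted term tends to zero. Since $h_\la(X^B_t)\leq2|X^B_t|$, dominated convergence gives $\E[h(X^B_t)]=e^{rt}h(B)$. By Lemma~\ref{L:dual}, $\mu$ is a homogeneous eigenmeasure with eigenvalue $r$.

It remains to prove (\ref{small}). If $H(j)>\ell$, then every open path from $A_\ell\times\{0\}$ to $(j,t)$ uses an arrow from height $\ell$ to height $\ell+1$. Bounding the probability that there is such an arrow by the expected number of such arrows, we get
\[
\P[j\in X^{A_\ell}_t]\leq\sum_{i:\,H(i)=\ell}\ \sum_{i':\,H(i')=\ell+1}\int_0^t\P[i\in X^{A_\ell}_u]\,a(i,i')\,\P[j\in X^{i'}_{t-u}]\,\di u.
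\]
For $H(i')=\ell+1$, translation invariance gives $\sum_{j:\,H(j)>\ell}G_\la(\{i'\},j)=\chi_\la$. Moreover, the total rate of arrows from $i$ to the next height is $1/2$. Taking Laplace transforms and summing over $j$, we find that
\[
\chi_\la^{-1}\sum_{j:\,H(j)>\ell}G_\la(A_\ell,j)\leq\tfrac12\sum_{i:\,H(i)=\ell}G_\la(A_\ell,i)\leq C2^\ell e^{-\ga\tet\ell},
\]
where the last step is Lemma~\ref{L:height}~(ii). By Lemma~\ref{L:height}~(i), the contribution of the heights $0,\ldots,\ell$ to $h_\la(A_\ell)$ vanishes as $\la\downarrow r$.
\end{proof}

\begin{proposition}[Symmetry breaking]\label{P:break}
The measure $\mu$ from Proposition~\ref{P:half} is not invariant under $\rho_1$.
\end{proposition}

\begin{proof}
Assume that it is, and write $h:=h_\mu$. Then (\ref{small}) also holds with $A_\ell$ replaced by $\rho_1A_\ell$, which is defined like $A_\ell$ but with $\supp f\subset[-\ell,0)$.

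Partition $\La$ into the sets
\[
D=D(b,c,k,y):=\big\{(m,(f,k),y):m\in\Z/M\Z,\ (f,k)\mbox{ has span }[b,c]\big\},
\]
and write $R:=c-b$. By fixing the lamps in $[b,k)$, we see that $D$ is covered by $2^{k-b}$ left translates of $A_{c-k}$. By fixing the lamps in $[k,c)$, we see that it is also covered by $2^{c-k}$ left translates of $\rho_1A_{k-b}$. Since $b\leq0\leq c$, one of the numbers $c-k$ and $k-b$ is at least $|k|$. As $h$ is monotone, subadditive and translation invariant, this gives
\begin{equation}\label{hD}
h(D)\leq C2^Re^{-\ga\tet|k|}.
\end{equation}
On the other hand, $D$ consists of at most $2^R$ cells, so by (\ref{first}) and (\ref{point}),
\begin{equation}\label{ED}
\E|X^0_t\cap D|\leq2e^{t\cosh\tet-\tet(2R-|k|)}\,e^{-\de t}v_t(y).
\end{equation}
The quantity $h(X^0_t\cap D)$ is bounded both by $|X^0_t\cap D|$ and by $h(D)$. Using Jensen's inequality, and then (\ref{hD}), (\ref{ED}) and (\ref{ident}), we obtain
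\begin{align*}
\E\big[h(X^0_t\cap D)\big]&\leq\big(\E|X^0_t\cap D|\big)^\ga\,h(D)^{1-\ga}\\
&\leq Ce^{\ga t\cosh\tet}\big(e^{-\de t}v_t(y)\big)^\ga\,e^{\ga\tet_*R-\ga\tet(2R-\ga|k|)}.
\end{align*}
We have $|k|\leq R$, and for each $R$ there are at most $(R+1)^2$ triples $(b,c,k)$. Summing over all $D$ and using the subadditivity of $h$, we conclude that
\[
e^{rt}=\E\big[h(X^0_t)\big]\leq Ce^{\ga t\cosh\tet}\,V_t\sum_{R\geq0}(R+1)^2e^{\ga(\tet_*-(2-\ga)\tet)R}.
\]
The sum converges by (\ref{tet}). By (\ref{la0}), it follows that $e^{rt}\leq Ce^{\la_0t}$ for all $t\geq0$, contradicting (\ref{rbig}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonun}]
We have $r>0$ by (\ref{rbig}). The rates are invariant under permutations of the lamplighter factors. Propositions~\ref{P:half} and \ref{P:break} therefore give, for each $p=1,\ldots,d$, a homogeneous eigenmeasure $\mu_p$ with eigenvalue $r$ that is invariant under all $\rho_q$ with $q\neq p$, but not under $\rho_p$. The image of $\mu_p$ under $\rho_p$ is again a homogeneous eigenmeasure with eigenvalue $r$. Write $h_p:=h_{\mu_p}$. The functions
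\[
h_1+h_1\circ\rho_1\qquad\mbox{and}\qquad h_p-h_p\circ\rho_p\quad(p=1,\ldots,d)
\]
are nonzero. They are joint eigenvectors of the maps $h\mapsto h\circ\rho_q$ $(q=1,\ldots,d)$ with $d+1$ different patterns of signs, and hence are linearly independent. Since $\mu\mapsto h_\mu$ is linear, there are $d+1$ linearly independent measures among the $\mu_p$ and their reflections.
\end{proof}

\subsection{A corner of the growth rate}\label{S:pcor}

\begin{proof}[Proof of Theorem~\ref{T:corner}]
Here $\de=0$. For each ordered pair $e=(i,j)$ with $a(i,j)>0$, let $\xi_e$ be an independent exponential random variable with rate $a(i,j)$, and put $\Delta_e:=H(j)-H(i)\in\{-1,0,1\}$. Define
\[
\tau_s(j):=\inf_\pi\sum_{e\in\pi}(1+s\Delta_e)\xi_e,
\]
where the infimum runs over all directed paths $\pi$ from $0$ to $j$. By the memoryless property, $\{j:\tau_s(j)\leq t\}$ $(t\geq0)$ is the $(\La,a_s,0)$-contact process started from $\{0\}$. For $|u|<\la$, set
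\[
\Phi(\la,u):=\sum_{j:\,H(j)\geq0}\E\big[e^{-\la\tau_{u/\la}(j)}\big]
=\la\int_0^\infty e^{-\la t}\sum_{j:\,H(j)\geq0}\P[\tau_{u/\la}(j)\leq t]\,\di t.
\]
The function $(\la,u)\mapsto\la\tau_{u/\la}(j)$ is an infimum of linear functions. Hence $\Phi$ is convex, and so is the set $K:=\{\Phi<\infty\}$. By (\ref{rdef}), and for the second statement by the symmetry under $\rho_1$,
\begin{equation}\label{K}
(\la,\la s)\in K\quad\mbox{if }\la>r(s),\qquad(\la,0)\notin K\quad\mbox{if }\la<r(0).
\end{equation}

We next find a point of $K$ whose first coordinate is smaller than $r(0)$. The function $\sigma\mapsto\cosh\sigma\cosh(\tet_*-\sigma/2)$ has a negative derivative at $0$. We can therefore fix $0<\sigma<\tet_*$, $\eps>0$ and $\la_1>0$ such that, with $\tet:=\tet_*-\sigma/2$,
\begin{equation}\label{la1}
r_*-\ga\cosh\tet_*+\ga\cosh\sigma\cosh\tet+\eps<\la_1<r_*.
\end{equation}
Take $\eta_0$ from Lemma~\ref{L:rest}. By Proposition~\ref{P:rate} and monotonicity in $\eta$, we can choose $M_0$ such that $r(0)>\la_1$ for $M\geq M_0$.

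Put $s_1:=\tanh\sigma$, so that $1/(1\pm s_1)=e^{\mp\sigma}\cosh\sigma$. Replacing $a$ by $a_{s_1}$ multiplies the weight of a path that makes $n$ steps in the first lamplighter coordinate and ends at height $k$ by $e^{-\sigma k}(\cosh\sigma)^n$. So (\ref{first}) and (\ref{frac}) hold for the rates $a_{s_1}$ with $w_t(f,k)$ replaced by $e^{-\sigma k}w_{t\cosh\sigma}(f,k)$. Since $\tet>\tet_*/2$, formula (\ref{layer}) gives
\[
\sum_{j:\,H(j)\geq0}\P[\tau_{s_1}(j)\leq t]\leq CV_t\,e^{\ga t\cosh\sigma\cosh\tet}\sum_{k\geq0}e^{-\ga\sigma k/2}.
\]
By Lemma~\ref{L:rest} and (\ref{la1}), it follows that $(\la_1,\la_1s_1)\in K$.

Now let $0<s<1$ and $\la>r(-s)$, so that $(\la,-\la s)\in K$. Form the convex combination of $(\la_1,\la_1s_1)$ and $(\la,-\la s)$ with weights proportional to $s/\la_1$ and $s_1/\la$. Its second coordinate is zero. By (\ref{K}), its first coordinate must then satisfy
\[
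\frac{s+s_1}{s/\la_1+s_1/\la}\geq r(0).
\]
Equivalently,
\[
\frac1\la\leq\frac1{r(0)}-c's,\qquad\mbox{where}\quad c':=\frac1{s_1}\Big(\frac1{\la_1}-\frac1{r(0)}\Big)>0.
\]
This implies that $\la\geq r(0)+c'r(0)^2s$. Letting $\la\downarrow r(-s)$, and using that $r(s)=r(-s)$ by the symmetry under $\rho_1$, we obtain the theorem with $c:=c'r(0)^2$.
\end{proof}

\begin{thebibliography}{BDS89}

\bibitem[BDS89]{BDS89}
M.~Bramson, R.~Durrett and G.~Swindle.
Statistical mechanics of crabgrass.
\emph{Ann.\ Probab.} 17 (1989), 444--481.

\bibitem[CS26]{CS26}
C.~Campailla and J.M.~Swart.
Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems.
Preprint (2026), arXiv:2611.11441.

\bibitem[ED92]{ED92}
M.R.~Evans and B.~Derrida.
Improved bounds for the transition temperature of directed polymers in a finite-dimensional random medium.
\emph{J.\ Stat.\ Phys.} 69 (1992), 427--437.

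\bibitem[HW65]{HW65}
J.M.~Hammersley and D.J.A.~Welsh.
First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory.
In: \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965, 61--110.

\bibitem[Har78]{Har78}
T.E.~Harris.
Additive set-valued Markov processes and graphical methods.
\emph{Ann.\ Probab.} 6 (1978), 355--378.

\bibitem[SS14]{SS14}
A.~Sturm and J.M.~Swart.
Subcritical contact processes seen from a typical infected site.
\emph{Electron.\ J.\ Probab.} 19 (2014), no.~53.

\bibitem[Swa09]{Swa09}
J.M.~Swart.
The contact process seen from a typical infected site.
\emph{J.\ Theoret.\ Probab.} 22 (2009), 711--740.

\bibitem[Swa18]{Swa18}
J.M.~Swart.
A simple proof of exponential decay of subcritical contact processes.
\emph{Probab.\ Theory Related Fields} 170 (2018), 1--9.

\bibitem[Woe05]{Woe05}
W.~Woess.
Lamplighters, Diestel--Leader graphs, random walks, and harmonic functions.
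\emph{Combin.\ Probab.\ Comput.} 14 (2005), 415--433.

\end{thebibliography}

\end{document}
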